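\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Besicovitch's theorem on manifolds of low regularity]{Sharp regularity for Besicovitch's theorem on Riemannian and Finsler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{28A15, 28C15, 53B40, 53C23}


\begin{abstract}
We determine how regular a Riemannian or Finsler metric must be for the covering and differentiation theorems of Besicovitch to hold. In dimension at least 2, they hold for all Riemannian metrics with modulus of continuity $\omega$ if and only if $\int_0^1 \sqrt{\omega(t)}\,dt/t<\infty$. They hold for all Finsler metrics with modulus of continuity $\omega$ if and only if $\omega(t)=O(t)$. In particular, Federer's classical $C^2$ assumption can be replaced by H\"older continuity in the Riemannian case, but not by continuity.
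\end{abstract}

\maketitle

\section{Introduction} \label{section:intro}

Besicovitch proved that Lebesgue's differentiation theorem holds in Euclidean space for every Radon measure, as a consequence of a covering theorem that involves no measure at all (\cite{B1}, \cite{B2}). Morse extended these results to families of sets that include the balls of any finite dimensional norm \cite{Morse}. Federer extended them to geodesic balls in Riemannian manifolds of class $C^2$, see \cite[2.8.9, 2.8.14, 2.9.8]{Federer}.

These theorems are sensitive to the choice of the distance. The covering theorem fails for the Kor\'anyi distance on the Heisenberg group (\cite{KR}, \cite{SW}), and both theorems fail for sub-Riemannian distances \cite{LR-graded}. The covering theorem can even be destroyed by a change of distance with bi-Lipschitz constant arbitrarily close to 1, see \cite[Theorem 3]{Preiss} and \cite[Theorem 1.6]{LR-heis}. It is therefore not clear what happens for a Riemannian or Finsler metric of low regularity, although such a space looks like a normed space at small scales around each point. In this paper we find the exact regularity that is needed, in both cases. We have not seen this question recorded as a formal conjecture, and we know of no earlier sharp result about it.

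We first fix the terminology. In a metric space $(X,d)$, we write $B(x,r)$ for the closed ball with center $x$ and radius $r>0$.

\begin{definition} \label{def:bcp}
Let $(X,d)$ be a locally compact separable metric space.

(1) It has the \emph{local Besicovitch Covering Property} (local BCP) if for each compact set $K\subset X$ there are $r_0>0$ and an integer $N$ with the following property. If $A\subset K$ and $0<r_a\leq r_0$ for $a\in A$, then countably many of the balls $B(a,r_a)$ cover $A$ in such a way that no point of $X$ lies in more than $N$ of them.

(2) The \emph{differentiation theorem} holds on $(X,d)$ if, for every Radon measure $\mu$ and every $f\in L^1_{\rm loc}(\mu)$,
\[
\lim_{r\downarrow 0}\frac{1}{\mu(B(x,r))}\int_{B(x,r)} f\,d\mu=f(x)\quad\text{for $\mu$-almost every $x$.}
\]
\end{definition}

A \emph{modulus of continuity} is a continuous concave function $\omega$ on $[0,+\infty)$ with $\omega(0)=0$ and $\omega(t)>0$ for $t>0$. Such a function is nondecreasing and subadditive, and $\omega(t)/t$ is nonincreasing.

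Manifolds are assumed to be smooth and connected. A \emph{Finsler metric} on $M$ is a continuous function $F$ on $TM$ whose restriction to each tangent space is a norm. We equip $M$ with the associated length distance. We say that $F$ is \emph{of class $C^{0,\omega}$} if, on each compact subset of a chart, there is a constant $C$ such that
\[
F(x,v)\leq \big(1+C\omega(|x-y|)\big)\,F(y,v)\quad\text{for all } x,y,v.
\]
For a Riemannian metric, this means that its coefficients locally have modulus of continuity $C\omega$. Our main results are the following.

\begin{theorem} \label{thm:riem}
Let $n\geq 2$ and let $\omega$ be a modulus of continuity. The following are equivalent:
\begin{enumerate}
\item[(i)] $\int_0^1\sqrt{\omega(t)}\,dt/t<\infty$;
\item[(ii)] every $n$-dimensional manifold with a Riemannian metric of class $C^{0,\omega}$ has the local BCP;
\item[(iii)] the differentiation theorem holds on every such manifold.
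\end{enumerate}
\end{theorem}

\begin{theorem} \label{thm:finsler}
Let $n\geq 2$ and let $\omega$ be a modulus of continuity. The following are equivalent:
\begin{enumerate}
\item[(i)] $\omega(t)=O(t)$ as $t\downarrow 0$;
\item[(ii)] every $n$-dimensional manifold with a Finsler metric of class $C^{0,\omega}$ has the local BCP;
\item[(iii)] the differentiation theorem holds on every such manifold.
\end{enumerate}
\end{theorem}

In both theorems, when (i) holds, the multiplicity $N$ can be taken to depend only on $n$. Theorem~\ref{thm:riem} applies to all H\"older continuous Riemannian metrics, hence to those of class $W^{1,q}$ with $q>n$. If $\omega(t)=(\log(1/t))^{-\beta}$ near $0$, its condition (i) reads $\beta>2$, so the usual Dini condition is not enough. By contrast, no H\"older exponent below 1 is enough for Finsler metrics.

The positive part of Theorem~\ref{thm:riem} is a special case of a result about length spaces. We call a norm \emph{$(p,\kappa)$-convex} if $\|a+b\|/2\leq 1-\kappa\|a-b\|^p$ whenever $\|a\|,\|b\|\leq 1$. Euclidean norms are $(2,1/8)$-convex.

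\begin{theorem} \label{thm:length}
Let $(X,d)$ be a locally compact length space, $n\geq 1$ and $p\geq 2$. Assume that for each compact set $K\subset X$ there are $\kappa,r_0>0$ and a nondecreasing function $\eps\geq 0$ on $(0,r_0]$ with
\[
\int_0^{r_0}\eps(r)^{1/p}\,\frac{dr}{r}<\infty
\]
such that the following holds. For all $o\in K$ and $r\leq r_0$, there is a map $f$ from $B(o,r)$ to an $n$-dimensional space with a $(p,\kappa)$-convex norm such that
\begin{equation} \label{e:distortion}
\big|\,\|f(x)-f(y)\|-d(x,y)\,\big|\leq \eps(r)\,r\quad\text{for all } x,y\in B(o,r).
\end{equation}
Then $(X,d)$ has the local BCP, and the differentiation theorem holds on it.
\end{theorem}

Our counterexamples are conformal multiples of a fixed norm on $\R^n$. We consider two situations:
\begin{enumerate}
\item[(R)] $\|\cdot\|$ is the Euclidean norm and $\int_0^1\sqrt{\omega(t)}\,dt/t=\infty$;
\item[(F)] $\|\cdot\|$ is the $\ell^1$ norm and $\omega(t)/t\to\infty$ as $t\downarrow0$.
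\end{enumerate}
For a bounded open set $V\subset\R^n$, we set
\[
w_V(x):=1+\omega\big(\dist(x,\R^n\setminus V)\big),
\]
where $\dist$ is the Euclidean distance. We denote by $d_V$ the length distance of the metric $F(x,v)=w_V(x)\|v\|$. This metric is of class $C^{0,\omega}$, since $|w_V(x)-w_V(y)|\leq\omega(|x-y|)$.

\begin{theorem} \label{thm:counter}
Let $n\geq2$ and $0<\tau<1$, and assume \textup{(R)} or \textup{(F)}. There are a bounded open set $V\subset \R^n$ with $w_V\leq 1+\tau$, a Borel probability measure $\mu$ and a compact set $A$ with $\mu(A)\geq 1-\tau$ such that, for the balls of $d_V$,
\[
\liminf_{r\downarrow0}\frac{\mu(A\cap B(x,r))}{\mu(B(x,r))}=0\quad\text{for every } x\in A.
\]
\end{theorem}

The proofs rest on a study of how much a geodesic can turn as it approaches its endpoint. In the Riemannian case it turns by at most $C\sqrt{\omega(r)}$ between the scales $r$ and $r/2$. A similar loss appears in the work of Lytchak and Yaman on geodesics of H\"older metrics \cite{LY}. When these angles are summable, we obtain a bound on the number of directions in the spirit of \cite[2.8.9]{Federer}. When they are not, we make a geodesic turn by almost $\pi$. A ball whose boundary passes through a point $o$ then lies, near $o$, on the side opposite to its center. Repeating this at smaller and smaller scales gives many balls through $o$, none of which contains the center of another. Inductive choices of such balls at separated scales are also used in \cite{KR}, \cite{SW} and \cite{LR-remarks}. The passage from these families to a measure follows the idea of Preiss \cite{Preiss}.

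Section~\ref{section:wbcp} recalls the covering argument. The positive results are proved in Section~\ref{section:positive}. The families of balls are built in Section~\ref{section:families}, and the proofs are completed in Section~\ref{section:proofs}.

\section{Families of Besicovitch balls and differentiation} \label{section:wbcp}

We use the terminology of \cite{LR-remarks}.

\begin{definition}
Finitely many balls $B(x_i,r_i)$ form a \emph{family of Besicovitch balls} if they have a common point and $d(x_i,x_j)>r_i$ whenever $i\neq j$.
\end{definition}

The next lemma is a local form of a known fact about doubling spaces, see \cite{LR-graded}. We include its short proof.

\begin{lemma} \label{lem:covering}
Let $(X,d)$ be locally compact and separable, and let $Q,D\geq1$. Assume that for each compact set $K$ there is $r_0>0$ such that, for all $o\in K$:
\begin{enumerate}
\item[(a)] a family of Besicovitch balls with radii at most $r_0$ and with common point $o$ has at most $Q$ members;
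\item[(b)] for $r\leq r_0$, a subset of $B(o,r)$ whose points are at mutual distances greater than $r/2$ has at most $D$ points.
\end{enumerate}
Then $(X,d)$ has the local BCP with $N=QD$, and the differentiation theorem holds on it.
\end{lemma}

\begin{proof}
Let $K$ be compact and let $K'$ be a compact neighborhood of $K$. Choose $r_0$ so that (a) and (b) hold on $K'$ and so that $B(a,r_0)\subset K'$ for all $a\in K$. Let $A\subset K$ and $r_a\leq r_0$ be given. We say that $B(a,r_a)$ has generation $k\geq0$ if $2^{-k-1}r_0<r_a\leq 2^{-k}r_0$.

We go through the generations in increasing order. In each of them we select, for as long as possible, a ball whose center is not covered by the balls already selected. The centers selected in generation $k$ are at mutual distances greater than $2^{-k-1}r_0$, so they are finite in number. The selected balls cover $A$.

Let $o\in K'$. By (b), at most $D$ selected balls of each generation contain $o$. Keep one such ball from each generation that has one. If two of the kept balls have generations $k<l$, the distance between their centers exceeds the radius of the first, hence also the radius of the second. By (a), at most $Q$ generations occur. This proves the local BCP.

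It follows that, for $g\in L^1(\mu)$ and $\lambda>0$, the set
\[
\Big\{x\in K\cap\operatorname{spt}\mu;\ \limsup_{r\downarrow0}\frac1{\mu(B(x,r))}\int_{B(x,r)}|g|\,d\mu>\lambda\Big\}
\]
has outer measure at most $N\lambda^{-1}\|g\|_{L^1(\mu)}$. The conclusion of the differentiation theorem is clear for continuous functions, and those with compact support are dense in $L^1(\mu)$. The displayed estimate extends it to all $f\in L^1(\mu)$, and then to all $f\in L^1_{\rm loc}(\mu)$ by localization.
\end{proof}

Note that, in a family of at least two Besicovitch balls, no center is a common point of the family.

\section{Sufficient conditions} \label{section:positive}

\begin{proof}[Proof of Theorem~\ref{thm:length}]
The space $X$ is separable, because it is connected, locally compact and metric. We check the assumptions of Lemma~\ref{lem:covering} on a compact set $K$. Set
\[
\eta(r):=3\eps(r)+2\big(3\eps(r)/\kappa\big)^{1/p}.
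\]
This function is nondecreasing and $\int_0\eta(r)\,dr/r<\infty$. After decreasing $r_0$, we may assume that
\begin{equation} \label{e:sum}
\sum_{k\geq0}\eta(2^{-k}r_0)\leq\frac14 .
\end{equation}
We may also assume that $B(o,2r_0)$ is compact for all $o\in K$. Then each point of $B(o,r_0)$ is joined to $o$ by a minimizing geodesic. In \eqref{e:distortion} we always normalize $f(o)=0$.

Since $\eps\leq1/4$, the map $f$ sends a set as in (b) to points of norm at most $5r/4$ at mutual distances greater than $r/4$. Comparing volumes gives (b) with $D=11^n$.

Let $\gamma,\gamma'$ be minimizing geodesics issuing from $o$, parametrized by arc length and defined on $[0,r]$, where $r\leq r_0$. Set $q(t):=d(\gamma(t),\gamma'(t))/t$. We claim that
\begin{equation} \label{e:q}
|q(r/2)-q(r)|\leq\eta(r).
\end{equation}
Take $f$ as in \eqref{e:distortion} and write $\eps=\eps(r)$. The vectors $a:=f(\gamma(r/2))$ and $b:=f(\gamma(r))-a$ have norm at most $\rho:=(1/2+\eps)r\leq r$, and $\|a+b\|\geq(1-\eps)r$. Hence
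\[
\kappa\,\big(\|a-b\|/\rho\big)^p\leq 1-\frac{1-\eps}{1+2\eps}\leq3\eps,
\]
which gives
\[
\|2f(\gamma(r/2))-f(\gamma(r))\|=\|a-b\|\leq(3\eps/\kappa)^{1/p}\,r .
\]
The same holds for $\gamma'$. Applying \eqref{e:distortion} to the pairs $\gamma(r/2),\gamma'(r/2)$ and $\gamma(r),\gamma'(r)$, we get \eqref{e:q}.

Now consider a family of at least two Besicovitch balls $B(x_i,r_i)$ with common point $o$ and $r_i\leq r_0$. Set $\rho_i:=d(o,x_i)\in(0,r_i]$, and let $\gamma_i$ be a minimizing geodesic from $o$ to $x_i$. If $i\neq j$ and $\rho_j\leq\rho_i$, then
\[
\rho_i<d(x_i,x_j)\leq\rho_i-\rho_j+d(\gamma_i(\rho_j),\gamma_j(\rho_j)).
\]
So $q(\rho_j)>1$ for the pair $\gamma_i,\gamma_j$. By \eqref{e:q} and \eqref{e:sum},
\begin{equation} \label{e:apart}
d(\gamma_i(s),\gamma_j(s))>\tfrac34\,s\quad\text{for } s=2^{-k}\rho_j,\ k\geq0.
\end{equation}

Since $(9/8)^6>2$, we can split the indices into six classes according to the fractional part of $\log_2\rho_i$, in such a way that the following holds. For each class there is $t>0$ such that every $j$ in the class satisfies $t\leq2^{-k}\rho_j\leq9t/8$ for some $k\geq0$. For two indices in the same class, \eqref{e:apart} gives
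\[
d(\gamma_i(t),\gamma_j(t))>\tfrac34t-2\cdot\tfrac18t=\tfrac12t .
\]
By (b), each class has at most $11^n$ elements. Thus (a) holds with $Q=6\cdot11^n$.
\end{proof}

We next record the usual comparison between a Finsler distance and the norm frozen at a point. Let $F$ be of class $C^{0,\omega}$ and let $K\subset M$ be compact. Cover $K$ by finitely many relatively compact charts, so that each $o\in K$ has a neighborhood of definite size in one of them. In that chart set $\|v\|_o:=F(o,v)$. There are $C,r_0>0$ such that
\begin{equation} \label{e:freeze}
(1-C\omega(r))\,\|x-y\|_o\leq d(x,y)\leq(1+C\omega(r))\,\|x-y\|_o
\end{equation}
for $o\in K$, $r\leq r_0$ and $x,y\in B(o,r)$. Indeed, the segment $[x,y]$ and the minimizing geodesics from $x$ to $y$ stay within Euclidean distance $C'r$ of $o$ for some $C'\geq1$, and $\omega(C'r)\leq C'\omega(r)$.

\begin{proposition} \label{prop:lip}
A manifold with a locally Lipschitz Finsler metric has the local BCP, and the differentiation theorem holds on it.
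\end{proposition}

\begin{proof}
Let $K$ be compact. For $o\in K$ we work in a chart as above and write $\|\cdot\|=\|\cdot\|_o$. There are $L,r_0>0$, independent of $o$, such that $4Lr_0\leq1$, the convex set $O:=\{x;\ \|x-o\|\leq2r_0\}$ contains $B(o,r_0)$, and
\[
\tfrac12\|x-y\|\leq d(x,y)\leq2\|x-y\|,\qquad F(x,v)\leq(1+L\|x-y\|)\,F(y,v)
\]
for $x,y\in O$. Comparing volumes gives condition (b) of Lemma~\ref{lem:covering} with $D=17^n$.

Consider a family of at least two Besicovitch balls $B(x_i,r_i)$ with common point $o$ and $r_i\leq r_0$. Set $\xi_i:=(x_i-o)/\|x_i-o\|$. We claim that $\|\xi_i-\xi_j\|>1/8$ for $i\neq j$. This gives (a) with $Q=17^n$.

We may assume that $t:=\|x_j-o\|/\|x_i-o\|\leq1$. Let $\gamma$ be a minimizing geodesic from $x_i$ to $o$, and let $\rho\leq r_i$ be its length. The curve
\[
\gamma_t:=x_i+(1-t)(\gamma-x_i)
\]
lies in $O$ and joins $x_i$ to $y:=o+t(x_i-o)$. Moreover $\|\gamma_t-\gamma\|\leq2t\rho$ pointwise. Therefore
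\[
d(x_i,y)\leq(1-t)(1+2Lt\rho)\,\rho\leq(1-t/2)\,\rho .
\]
We also have
\[
d(y,x_j)\leq2\|y-x_j\|=2t\,\|x_i-o\|\,\|\xi_i-\xi_j\|\leq4t\rho\,\|\xi_i-\xi_j\| .
\]
If $\|\xi_i-\xi_j\|\leq1/8$, we get $d(x_i,x_j)\leq\rho\leq r_i$, which is a contradiction.
\end{proof}

\section{Construction of families of Besicovitch balls} \label{section:families}

From now on $n\geq2$, and (R) or (F) holds. We write $|\cdot|$ for the Euclidean norm and $D(x,s)$ for closed Euclidean balls. Note that $|\cdot|\leq\|\cdot\|\leq\sqrt n\,|\cdot|$, and that $U\subset V$ implies $w_U\leq w_V$ and $d_U\leq d_V$. The aim of this section is the following result.

\begin{proposition} \label{prop:family}
Let $m\geq2$ and $s>0$. There are distinct points $x_1,\dots,x_m\neq0$, simple rectifiable arcs $\gamma_i$ from $0$ to $x_i$, and an open set $U$, all contained in $D(0,s)$, such that:
\begin{enumerate}
\item[(1)] the arcs $\gamma_i$ do not meet $U$, and none of $0,x_1,\dots,x_m$ lies in $\overline U$;
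\item[(2)] the $\|\cdot\|$-length $\ell_i$ of $\gamma_i$ is at most $s$;
\item[(3)] $d_U(x_i,x_j)>\ell_i$ whenever $i\neq j$.
\end{enumerate}
\end{proposition}

Since $w_U=1$ on $\gamma_i$, the $d_U$-balls $B(x_i,\ell_i)$ all contain $0$. So they form a family of Besicovitch balls. The lower bounds in (3) will come from the next lemma, in which $\|\cdot\|_*$ is the dual norm.

\begin{lemma} \label{lem:calib}
Let $\ell>0$, and let $O$ be an open set that contains $y$ and $\{z;\ \|z-x\|\leq\ell\}$. Let $u$ be locally Lipschitz on $O$, with $\|\nabla u\|_*\leq w_U$ almost everywhere. If $u(x)-u(y)>\ell$, then $d_U(x,y)>\ell$.
\end{lemma}

\begin{proof}
Mollifying $u$ and using the continuity of $w_U$, we see that the change of $u$ along a rectifiable curve in $O$ is at most the $d_U$-length of that curve. If $d_U(x,y)\leq\ell$, there are curves from $x$ to $y$ of $d_U$-length less than $\ell+\eta$ for every $\eta>0$. Since $w_U\geq1$, they lie in $O$ when $\eta$ is small. Hence $u(x)-u(y)\leq\ell$.
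\end{proof}

\subsection{The Euclidean case}

Assume (R). For $x\neq0$ we write $r=|x|$ and $\xi=x/r$. A dot denotes the operator $r\,\frac{d}{dr}$. Let $e_1,\dots,e_n$ be the standard basis.

\begin{lemma} \label{lem:spiral}
Let $2\pi/3<\alpha_*<\pi$, $0<\delta\leq1$ and $b_0>0$. There are $0<a<b<b_0$ and a smooth function $\alpha:(0,+\infty)\to[0,\alpha_*]$, equal to $\alpha_*$ on $(0,a]$ and to $0$ on $[b,+\infty)$, with the following properties. Set
\begin{gather*}
e(r):=\cos\alpha(r)\,e_1+\sin\alpha(r)\,e_2,\qquad\gamma(r):=r\,e(r),\\
U:=\{x;\ a/2<r<2b,\ 0<|\xi-e(r)|<\delta\},
\end{gather*}
and let $\ell(r)$ be the length of $\gamma$ on $(0,r]$. Then $r\leq\ell(r)\leq4r/3$, and there is a locally Lipschitz function $u$ on $\R^n$ such that
\[
|\nabla u|\leq w_U\ \text{ a.e.},\qquad u(\gamma(r))=\ell(r),\qquad u(te_1)<0\ \text{ for } 0<t\leq a .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the spiral.} For $0<r\leq1$, set
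\[
\Theta(r):=c\sqrt{\omega(r^2)},\qquad c:=\min\Big\{\frac{\sqrt{\omega(1)}}4,\ \frac1{10\sqrt{\omega(1)}}\Big\}.
\]
Concavity gives $\Theta(r)\geq c\sqrt{\omega(1)}\,r$. Since $10c\sqrt{\omega(1)}\leq1$, it also gives
\begin{equation} \label{e:Theta}
\omega(10\,\Theta(r)\,r)\geq\omega\big(10c\sqrt{\omega(1)}\,r^2\big)\geq10c\sqrt{\omega(1)}\,\omega(r^2)\geq40\,\Theta(r)^2 .
\end{equation}
The function $\Theta$ is nondecreasing and tends to $0$ at $0$. By (R) we have $\int_0^1\Theta(r)\,dr/r=\infty$, so $\sum_k\Theta(2^{-k})=\infty$.

Choose $k_0$ so large that $b:=2^{1-k_0}<\min\{b_0,1\}$ and $40\,\Theta(b)\leq\delta$. Fix a nonzero smooth function $\chi\geq0$ with compact support in $(1,2)$ such that $\chi+|\dot\chi|\leq1$. Since the series diverges, we can find $k_1\geq k_0$ and $0<\nu\leq1$ such that
\[
\theta(r):=-\nu\sum_{k=k_0}^{k_1}\Theta(2^{-k})\,\chi(2^kr)
\]
satisfies $\int_0^\infty\theta(r)\,dr/r=-\alpha_*$. Set $a:=2^{-k_1}$ and
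\[
\alpha(r):=-\int_r^\infty\theta(t)\,\frac{dt}t .
\]
Then $\dot\alpha=\theta$, the function $\theta$ is supported in $(a,b)$, and
\begin{equation} \label{e:theta}
|\theta|+|\dot\theta|\leq\Theta\leq1/40\quad\text{on } [a,b].
\end{equation}

Let $e^\perp:=-\sin\alpha\,e_1+\cos\alpha\,e_2$ and $\lambda:=\sqrt{1+\theta^2}$. We have $\gamma'=e+\theta e^\perp$. Hence $\ell'=\lambda\in[1,4/3]$, and $T:=(e+\theta e^\perp)/\lambda$ is the unit tangent of $\gamma$.

\smallskip
\emph{Step 2: the function $u$.} Set $u(0):=0$ and
\[
v(r):=\frac23\,e+\frac\theta\lambda\,e^\perp,\qquad u(x):=\ell(r)+\langle x-\gamma(r),v(r)\rangle .
\]
Clearly $u(\gamma(r))=\ell(r)$. For $r\leq a$ we have $u(x)=(|x|+2\langle x,e(a)\rangle)/3$. So $u$ is locally Lipschitz, and
\[
u(te_1)=t(1+2\cos\alpha_*)/3<0\quad\text{for } 0<t\leq a.
\]

Let $\beta:=1/\lambda-2/3\in[3/10,1/3]$. Then $v=T-\beta e$ and
\[
\ell'-\langle\gamma',v\rangle=\lambda-\frac23-\frac{\theta^2}\lambda=\beta .
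\]
Therefore
\[
\nabla u=T+\beta(\xi-e)+\langle\xi-e,\dot v\rangle\,\xi .
\]
Write $\sigma=\sigma(x):=|\xi-e(r)|$, so that $\langle e,\xi-e\rangle=-\sigma^2/2$. We get
\[
|T+\beta(\xi-e)|^2=1-\frac{2\beta}3\,\sigma^2+\frac{2\beta\theta}\lambda\,\langle e^\perp,\xi-e\rangle\leq1-\frac{\sigma^2}5+\frac23\,|\theta|\,\sigma .
\]
Moreover
\[
\dot v=\Big(\frac{2\theta}3+\frac{\dot\theta}{\lambda^3}\Big)e^\perp-\frac{\theta^2}\lambda\,e ,
\]
which gives $|\dot v|\leq|\theta|+|\dot\theta|$. Using $\sqrt{1+t}\leq1+t/2$, we conclude that
\begin{equation} \label{e:gradient}
|\nabla u|\leq1-\frac{\sigma^2}{10}+2\,(|\theta|+|\dot\theta|)\,\sigma .
\end{equation}

\smallskip
\emph{Step 3: comparison with $w_U$.} Let $x\neq0$ be a point where $|\nabla u(x)|>1$. By \eqref{e:theta} and \eqref{e:gradient},
\[
a\leq r\leq b,\qquad0<\sigma<20\,\Theta(r)\leq\delta/2,\qquad|\nabla u(x)|\leq1+2\,\Theta(r)\,\sigma .
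\]
On $D(x,r/4)$, the map $y\mapsto y/|y|-e(|y|)$ is Lipschitz with constant at most $(1+1/40)/(3r/4)<2/r$. If $|y-x|<\sigma r/2$, then $y\in D(x,r/4)$, and so
\[
a/2<|y|<2b\qquad\text{and}\qquad0<\sigma(y)<2\sigma(x)<\delta .
\]
That is, $y\in U$. Hence $\dist(x,\R^n\setminus U)\geq\sigma r/2$. Since $\omega(t)/t$ is nonincreasing, \eqref{e:Theta} gives
\[
w_U(x)-1\geq\omega(\sigma r/2)\geq\frac{\sigma}{20\,\Theta(r)}\,\omega(10\,\Theta(r)\,r)\geq2\,\Theta(r)\,\sigma .
\]
Thus $|\nabla u(x)|\leq w_U(x)$. At all other points $x\neq0$ this inequality is trivial.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:family} under \textup{(R)}]
Set $\delta:=1/(2m)$ and $\alpha_j:=\pi-j/m$ for $1\leq j\leq m$. Note that $\alpha_j\geq\pi-1>2\pi/3$. We apply Lemma~\ref{lem:spiral} successively with $\alpha_*=\alpha_1,\dots,\alpha_m$. This gives numbers $a_j,b_j$, curves $\gamma_j$, open sets $U_j$ and functions $u_j$, and we can require
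\[
b_1<s/4,\qquad b_j<a_{j-1}/6\quad\text{for } j\geq2 .
\]
We restrict $\gamma_j$ to $[0,3b_j]$, with $\gamma_j(0)=0$. Its endpoint is $x_j:=3b_je_1$, and its length $\ell_j$ lies in $[3b_j,4b_j]$. Hence $s\geq\ell_1>\dots>\ell_m$. Set $U:=\bigcup_jU_j$.

None of the points $0,x_1,\dots,x_m$ lies in an annulus $\{a_j/2\leq|x|\leq2b_j\}$, so none lies in $\overline U$. By definition, $\gamma_j$ does not meet $U_j$. Let $i<j$. The arc $\gamma_j$ lies in $\{|x|<a_i/2\}$, so it does not meet $U_i$. In $\{|x|\leq2b_j\}$, the arc $\gamma_i$ is a radial segment with polar angle $\alpha_i\in[\alpha_j+1/m,\pi)$, while the polar angle of $\gamma_j$ stays in $[0,\alpha_j]$. The corresponding unit vectors are at distance at least $2\sin(1/(2m))>\delta$. So $\gamma_i$ does not meet $U_j$. This proves (1) and (2).

For $i<j$ we have $u_i(x_i)=\ell_i$ and $u_i(x_j)<0$. Since $|\nabla u_i|\leq w_{U_i}\leq w_U$, Lemma~\ref{lem:calib} gives $d_U(x_i,x_j)>\ell_i>\ell_j$. This proves (3).
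\end{proof}

\subsection{The case of the $\ell^1$ norm}

Here a geodesic can turn through a right angle at no cost, and a single thin obstacle replaces the spiral. We write $x=(x^1,\dots,x^n)$, and we identify $\R^2$ with the plane spanned by $e_1$ and $e_2$.

\begin{proof}[Proof of Proposition~\ref{prop:family} under \textup{(F)}]
Given $b>0$, assumption (F) allows us to choose $0<a\leq b/10$ such that
\begin{equation} \label{e:steep}
\omega(t)\geq10\,t/b\quad\text{for } 0\leq t\leq2a .
\end{equation}
Let $\gamma$ be the polygonal arc with successive vertices
\[
(0,0),\quad(-a,0),\quad(-a,-b),\quad(2b,-b).
\]
Its length is $\ell=3b+2a<4b$. Set
\[
W:=\{x;\ -a<x^1<8b,\ \ -4b/5<x^2<-b/5,\ \ |x^l|<8b\text{ for } l\geq3\}.
\]

Consider the functions
\[
g(t):=|t-a|-a,\qquad h(t):=2\min\{\max\{t+a,0\},\,2a\}.
\]
Both $g$ and $(g+h)(t)=|t+a|+a$ are 1-Lipschitz. Let $\chi$ be the continuous function that equals $0$ on $[-2b/5,+\infty)$, equals $1$ on $(-\infty,-3b/5]$, and is affine in between. Define
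\[
u(x):=-x^2+g(x^1)+\chi(x^2)\,h(x^1).
\]
Then $|\partial_lu|\leq1$ for $l\neq2$, and $|\partial_2u|\leq1$ except where $x^1>-a$ and $-3b/5<x^2<-2b/5$.

Let $x$ be such an exceptional point in the cube $O:=(-7b,7b)^n$. Then
\[
\dist(x,\R^n\setminus W)\geq\min\{x^1+a,\,b/5\}\geq h(x^1)/2 .
\]
Since $h/2\leq2a$, we get from \eqref{e:steep} that
\[
|\partial_2u(x)|\leq1+5h(x^1)/b\leq w_W(x).
\]
Hence $\|\nabla u\|_*\leq w_W$ almost everywhere in $O$. The cube $O$ contains the closed $\|\cdot\|$-ball with center $(2b,-b)$ and radius $\ell$. Finally,
\begin{equation} \label{e:values}
u(2b,-b)=\ell,\qquad u(2t,-t)=-t\quad\text{for } 0<t\leq a/2 .
\end{equation}

We perform this construction successively for $b=b_1,\dots,b_m$, where $b_1:=s/(8\sqrt n)$ and $b_j:=a_{j-1}/2$. This gives arcs $\gamma_j$ with endpoints $x_j=(2b_j,-b_j)$, lengths $s\geq\ell_1>\dots>\ell_m$, boxes $W_j$ and functions $u_j$. Set $U:=\bigcup_jW_j$. All these sets lie in $D(0,s)$.

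The second coordinates of $0,x_1,\dots,x_m$ lie outside every interval $[-4b_j/5,-b_j/5]$, so these points are not in $\overline U$. If $i\leq j$, the three edges of $\gamma_i$ lie in $\{x^2=0\}$, $\{x^1\leq-a_j\}$ and $\{x^2\leq-b_j\}$, so they miss $W_j$. If $i>j$, the arc $\gamma_i$ lies in $\{x^2>-b_j/5\}$, so it misses $W_j$ as well. This proves (1) and (2).

For $i<j$, \eqref{e:values} gives $u_i(x_i)-u_i(x_j)=\ell_i+b_j$. By Lemma~\ref{lem:calib}, $d_U(x_i,x_j)>\ell_i>\ell_j$. This proves (3).
\end{proof}

\section{Proofs of Theorems~\ref{thm:counter}, \ref{thm:riem} and \ref{thm:finsler}} \label{section:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
\emph{Step 1: the open set.} Choose $s_0>0$ with $\omega(s_0)\leq\tau$. Let $k\geq1$ and assume that $s_{k-1}$ has been chosen. Apply Proposition~\ref{prop:family} with $m=4^k$ and $s=s_{k-1}/2$. Denote the resulting objects by $x^k_i$, $\gamma^k_i$, $\ell^k_i$ and $U^k$, and set $x^k_0:=0$. Choose $0<\eta_k<s_{k-1}/2$ such that
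\begin{equation} \label{e:margin}
d_{U^k}(x^k_i,x^k_j)>\ell^k_i+2\eta_k\quad\text{for distinct } i,j\in\{1,\dots,4^k\}.
\end{equation}
Then choose $s_k>0$ so small that:
\begin{enumerate}
\item[(A)] the balls $D(x^k_j,2s_k)$, $0\leq j\leq4^k$, are pairwise disjoint, do not meet $U^k$, and lie in $D(0,s_{k-1})$;
\item[(B)] $4\sqrt n\,s_k\leq\eta_k/2$, and the part of each $\gamma^k_i$ inside $\bigcup_jD(x^k_j,s_k)$ has $\|\cdot\|$-length at most $\eta_k/2$.
\end{enumerate}
In particular $s_k\leq s_{k-1}/2$.

For a word $I=(i_1,\dots,i_k)$ with $0\leq i_l\leq4^l$, set
\[
p_I:=x^1_{i_1}+\dots+x^k_{i_k},\qquad D_I:=D(p_I,s_k).
\]
For the empty word, set $p_\emptyset:=0$ and $D_\emptyset:=D(0,s_0)$. By (A), we have $D_{Ij}\subset D_I$, and the balls attached to distinct words of length $k$ are at Euclidean distance greater than $2s_k$. Define
\[
V:=\bigcup_{k\geq1}\ \bigcup_{|I|=k-1}(p_I+U^k).
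\]
Since $V\subset D(0,s_0)$, we have $w_V\leq1+\tau\leq2$. We write $d=d_V$. By (A) again,
\begin{equation} \label{e:V}
V\cap D_I\subset(p_I+U^k)\cup\bigcup_jD_{Ij}\quad\text{for } |I|=k-1 .
\end{equation}

\smallskip
\emph{Step 2: some balls of $d$.} Let $|I|=k-1$, $1\leq i\leq4^k$ and $x\in D_{Ii}$. Set $r:=\ell^k_i+\eta_k$, so that $r\leq s_{k-1}$. We claim that, among the balls $D_J$ with $|J|=k$, the ball $B(x,r)$ contains $D_{I0}$ and meets only $D_{I0}$ and $D_{Ii}$.

Each point of $D_{Ij}$ is at $d$-distance at most $2\sqrt n\,s_k\leq\eta_k/4$ from $p_{Ij}$. By \eqref{e:V}, we have $w_V=1$ on the arc $p_I+\gamma^k_i$ outside $\bigcup_jD_{Ij}$. By (B), it follows that
\[
d(p_{Ii},p_{I0})\leq\ell^k_i+\eta_k/2 .
\]
Hence $D_{I0}\subset B(x,r)$.

Next let $z\in D_{Ij}$ with $j\neq0,i$. Since $p_I+U^k\subset V$, \eqref{e:margin} gives
\[
d(x,z)\geq d_{U^k}(x^k_i,x^k_j)-\eta_k/2>r .
\]
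Finally, if $z\in D_{I'}$ with $|I'|=k-1$ and $I'\neq I$, then $d(x,z)\geq|x-z|>2s_{k-1}>r$. The claim follows.

\smallskip
\emph{Step 3: the measure.} Choose the letters $i_k$ independently, where $i_k=0$ with probability $\tau2^{-k}$ and each of the other $4^k$ values has probability $(1-\tau2^{-k})4^{-k}$. Let $\mu$ be the law of the point $\sum_kx^k_{i_k}$. Let $A$ be the compact set of all such points for which no letter is $0$. Then
\[
\mu(A)=\prod_{k\geq1}(1-\tau2^{-k})\geq1-\tau .
\]

Let $x\in A$ and $k\geq1$. Then $x\in D_{Ii}$ for some word $I$ of length $k-1$ and some $i\neq0$, and $A\cap D_{I0}=\emptyset$. With $r$ as in Step 2, we get
\[
\frac{\mu(A\cap B(x,r))}{\mu(B(x,r))}\leq\frac{\mu(D_{Ii})}{\mu(D_{I0})}\leq\frac{4^{-k}}{\tau2^{-k}}=\frac{2^{-k}}\tau .
\]
Since $0<r\leq s_{k-1}\to0$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:riem}]
Assume (i). By \eqref{e:freeze}, the chart maps satisfy \eqref{e:distortion} with Euclidean target norms and $\eps(r)=C\omega(r)$. Theorem~\ref{thm:length} with $p=2$ gives (ii). The last paragraph of the proof of Lemma~\ref{lem:covering} shows that (ii) implies (iii).

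If (i) fails, then (R) holds. Theorem~\ref{thm:counter} gives a Riemannian metric of class $C^{0,\omega}$ on $\R^n$ for which the differentiation theorem fails, with $f$ the characteristic function of $A$. So (iii) implies (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finsler}]
By Proposition~\ref{prop:lip}, (i) implies (ii), and (ii) implies (iii) as before. If (i) fails, then $\omega(t)/t\to\infty$ as $t\downarrow0$, because this quotient is monotone. Hence (F) holds, and Theorem~\ref{thm:counter} shows that (iii) fails.
\end{proof}

\begin{remark}
Theorem~\ref{thm:length} has two further consequences.

First, by \eqref{e:freeze}, it applies to Finsler metrics of class $C^{0,\omega}$ whose norms are all $(p,\kappa)$-convex, provided that $\int_0^1\omega(t)^{1/p}\,dt/t<\infty$.

Second, it applies to the intrinsic distance of a connected $C^1$ submanifold of Euclidean space whose tangent planes have a modulus of continuity $\varsigma$ with $\int_0^1\varsigma(t)\,dt/t<\infty$. Indeed, near $o$ the submanifold is a graph over its tangent plane, with slope at most $C\varsigma(r)$ at scale $r$. The orthogonal projection onto that plane therefore satisfies \eqref{e:distortion} with $\eps(r)=C\varsigma(r)^2$.

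We do not claim that the first condition is necessary when $p>2$, nor that the second one is.
\end{remark}

\end{document}
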